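\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=RoyalBlue,citecolor=RubineRed]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\id}{id}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
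\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Symmetric spaces modulo polynomial growth]
{Asymptotic dimension of symmetric spaces modulo polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric space of noncompact type, of dimension $n$ and rank $k$, has at every scale a cover of multiplicity $n-k+1$ by sets of uniformly polynomial growth.
This confirms a conjecture of Hume, Mackay, and Tessera (2023).
In rank one and dimension at least three the growth can be made linear, which refutes a second conjecture of theirs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A family of subsets of a metric space $X$ has \defin{growth} at most $f$ if, for all $s\ge1$, the intersection of any member with any ball of radius $s$ can be covered by $f(s)$ unit balls.
For a class $\mathcal F$ of functions, the \defin{asymptotic dimension modulo $\mathcal F$}, written \defin{$\asdim_{\mathcal F}(X)$}, is the least $m$ with the following property: for every $r$, the space $X$ has a cover of growth at most some $f\in\mathcal F$ such that each ball of radius $r$ meets at most $m+1$ members.
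The classes \defin{$\poly(d)$}, \defin{$\poly$}, and \defin{$\se$} consist of the functions that are $O(s^d)$, polynomially bounded, and subexponential, respectively.
The \defin{corank} of a symmetric space is its dimension minus its rank, and \defin{$T_3$} is the $3$-regular tree.
We prove the following formula.

\begin{theorem}\label{thm:main}
For every symmetric space $X$ with no compact factor and every integer $\ell\ge0$,
\[
  \asdim_{\poly}(X\times T_3^\ell)=\asdim_{\se}(X\times T_3^\ell)=\corank(X)+\ell.
\]
\end{theorem}

The new part is the upper bound, which comes with an explicit exponent.

\begin{theorem}\label{thm:exponent}
Let $X$ be a symmetric space of noncompact type and rank $k$ that is not a product of hyperbolic planes. Then
\[
  \asdim_{\poly(k(k+1)/2)}(X)\le\corank(X).
\]
\end{theorem}

We do not claim that the exponent is optimal for $k\ge2$.
For $k=1$ it is: a family of sublinear growth splits into uniformly bounded $2r$-connected components, while the ordinary asymptotic dimension of $X$ equals $\dim X$~\cite[Corollary~3.6]{CG04}.

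Hume, Mackay, and Tessera~\cite{HMT} introduced these invariants as obstructions to coarse embeddings and, more generally, to regular maps (between bounded degree graphs, Lipschitz maps with fibres of bounded size).
They proved the lower bound $\asdim_{\se}(X\times T_3^\ell)\ge\corank(X)+\ell$ in general, and the matching upper bound when $X$ is a product of Euclidean and real hyperbolic spaces~\cite[Theorem~4]{HMT}.
Theorem~\ref{thm:main} is the first conjecture in~\cite[Section~1.4]{HMT}.
They also proved that $\asdim_{\poly(d)}(\HH^d)\le d-1$, and their second conjecture states that growth $o(s^d)$ does not suffice here.
Theorem~\ref{thm:exponent} refutes this for every $d\ge3$, since linear growth suffices.
We leave the case $d=2$ of that conjecture aside.

Buyalo and Schroeder~\cite{BS02} showed that the corank is monotone under quasi-isometric embeddings.
The following consequence of Theorem~\ref{thm:main} was obtained in~\cite[Theorem~3]{HMT} when $Y$ is a product of real hyperbolic spaces.

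\begin{corollary}\label{cor:regular}
Let $X$ and $Y$ be symmetric spaces with no compact factor, and let $Z$ be a bounded degree graph of subexponential growth.
If there is a regular map $X\times T_3^\ell\to Y\times T_3^{\ell'}\times Z$, then $\corank(X)+\ell\le\corank(Y)+\ell'$.
\end{corollary}

Our growth estimate is phrased with a weight from the lower bound of Hodor and Micek~\cite{HM26} on the row pathwidth of binary trees.
They dismantle a tree in rounds, each of which removes sets of polynomial growth, and they show that an exponentially discounted weight changes by a controlled factor per round.
Our construction resembles this process run backwards.
Our sets are assembled in $k$ rounds, each of which hangs flat sectors from the points obtained so far, and Lemma~\ref{lem:weight} is the corresponding weight estimate.
Each round lowers the multiplicity of the cover by one, by pushing the points of highest multiplicity to infinity along the sectors.

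Several other ingredients have precedents.
Pushing points to infinity with bounded overlap is due to Block and Weinberger~\cite{BW92}, and Dranishnikov~\cite{Dra09} studied asymptotic dimension through bounded obstruction cochains.
Lemma~\ref{lem:good} is a game argument of Schmidt~\cite{Sch66}.
Lemma~\ref{lem:building} follows the use of generic apartments by Leuzinger and Young~\cite{LY17}; see also~\cite{Abr96}.
Lemma~\ref{lem:uniform} was suggested by Gromov's way of shortening families of loops~\cite{Gro78}.

\section{Proof}\label{sec:proof}

Until the proof of Theorem~\ref{thm:main}, the space $X$ is as in Theorem~\ref{thm:exponent}, with dimension $n$, rank $k$, and corank $m=n-k$.
Let $\NN=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$.
For $I\subseteq[k]$, let $\NN^I$ be the set of vectors in $\NN^k$ supported on $I$.
The letter $C$ stands for constants that may change between occurrences.

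By the Iwasawa decomposition, $X$ is a solvable group $NA$ with a left-invariant metric, in which the Lie algebra of $A$ and the positive restricted root spaces are mutually orthogonal.
Here $\dim A=k$ and $\dim N=m$.
If every positive root were simple and of multiplicity one, then $X$ would be a product of hyperbolic planes.
Hence $m>k$, and in particular $m\ge2$.

Let $\alpha_1,\dots,\alpha_k$ be the simple roots.
For $a\in\RR^k$, let $t^a\in A$ be the element whose adjoint action on the root space of $\sum\beta_i\alpha_i$ is multiplication by $2^{-\sum\beta_ia_i}$.
For $u\in N$, the point $ut^a$ has \defin{level} $a$.
Put $|g|=\dist(1,g)$.
In a left-invariant frame, right multiplication by $t^{-b}$ has differential $\mathrm{Ad}(t^b)$, so
\begin{equation}\label{eq:up}
  \dist(xt^{-b},yt^{-b})\le\dist(x,y)\qquad\text{for all }b\in\NN^k.
\end{equation}
Let \defin{$N_I$} be the subgroup of $N$ that commutes with $t^b$ for all $b\in\NN^I$.

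The Lie algebra of $N$ has a basis of root vectors with rational structure constants~\cite{Kam14}.
By Mal'cev's theory~\cite[Chapter~II]{Rag72}, $N$ has a cocompact lattice $\Gamma$ consisting of rational points, and $\Gamma$ is commensurable with $t^a\Gamma t^{-a}$ for every $a\in\ZZ^k$.
Let \defin{$\chi_i(ut^a)$} be the coordinate of $\log u$ along one basis vector with root $\alpha_i$, rescaled so that $\chi_i(\Gamma)\subseteq\ZZ$.
Since $\alpha_i$ is simple, $\chi_i$ is a homomorphism on $N$, and
\begin{equation}\label{eq:cocycle}
  \chi_i(xy)=\chi_i(x)+2^{-a_i}\chi_i(y)\qquad\text{if $x$ has level $a$.}
\end{equation}
Thus $x\mapsto(\chi_i(x),2^{-a_i})$ is a homomorphism to the affine group of the line, and hence a Lipschitz map to the upper half-plane $\HH^2$.
So if $x$ and $x'$ have levels $a$ and $a'$ and are at distance at most $r$, then
\begin{equation}\label{eq:plane}
  |a_i-a_i'|\le Cr\quad\text{and}\quad|\chi_i(x)-\chi_i(x')|\le2^{C(r+1)-a_i}.
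\end{equation}

Let \defin{$\Lambda$} be the group of all $x\in X$ with level in $\ZZ^k$ and with $\chi_i(x)\in\ZZ[1/2]$ for all $i$.
We discretize $X$ by
\[
  V=\{t^a\gamma:a\in\ZZ^k,\ \gamma\in\Gamma\}\subseteq\Lambda .
\]
Every point of $X$ is at bounded distance from $V$.
By commensurability, each $\Gamma t^a\Gamma$ with $a\in\ZZ^k$ is a finite union of cosets of $\Gamma$. Therefore
\begin{equation}\label{eq:finite}
  \{x^{-1}y:x,y\in V,\ \dist(x,y)\le R\}\text{ is finite for every $R$.}
\end{equation}

Write $\|\xi\|$ for the distance from a real number $\xi$ to $\ZZ$.
Call $\xi$ \defin{good} if
\[
  \inf_{j\ge1}\|2^e(2^j-1)\xi\|>0\qquad\text{for every }e\in\NN.
\]
It is enough to check this for large $e$.
Hence goodness is preserved by doubling, by halving, and by adding elements of $\ZZ[1/2]$.
A point $g\in X$ is \defin{good} if its level is in $\ZZ^k$ and $\chi_1(g),\dots,\chi_k(g)$ are good.
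By~\eqref{eq:cocycle}, the set \defin{$\Omega$} of good points satisfies $\Lambda\Omega=\Omega$.
The first lemma shows in particular that $\Omega$ is nonempty.
Rational functions on $N$ are understood in exponential coordinates.

\begin{lemma}\label{lem:good}
Given finitely many nonconstant rational functions on $N$, every nonempty open subset of $N$ contains a point at which all of them are defined and take good values.
\end{lemma}

\begin{proof}
Choose a short segment in the open set, parametrized by $[0,1]$, along which all the functions have nonzero derivative.
Enumerate their multiples by the numbers $2^e$ as $\varphi_1,\varphi_2,\dots$, and extend each $\varphi_p$ to a bi-Lipschitz homeomorphism of $\RR$.
Call $z\in\RR$ \emph{$(p,j)$-bad} if $(2^j-1)\varphi_p(z)\in\ZZ$.
Distinct $(p,j)$-bad points are at distance at least $2^{-j}/C_p$.
It suffices to find a point of $[0,1]$ whose distance from the $(p,j)$-bad points is at least $c_p2^{-j}$ for all $p$ and $j$, where $c_p>0$.

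We construct closed intervals $[0,1]=J_0\supseteq J_1\supseteq\cdots$, where step $i$ chooses $J_i$ as the left or the right third of $J_{i-1}$.
Given any finite set, one of the two choices is at distance at least $|J_i|/2$ from at least half of its points.
Step $i$ is reserved for $\varphi_p$ if $i$ is an odd multiple of $2^{p-1}$.

Fix $p$ and a large multiple $M$ of $2^p$.
For each $l\ge1$, once $J_{lM}$ has been chosen, list the $(p,j)$-bad points within distance $|J_{lM}|$ of $J_{lM}$, for all $j$ with $3^{(l-1)M}\le2^j<3^{lM}$.
The list has at most $C_p'M$ entries, where $C_p'$ does not depend on $M$ or $l$.
Among the next $M$ steps, $M/2^p$ are reserved for $\varphi_p$.
In each of them we move away from at least half of the remaining entries and delete those from the list.
If $2^{M/2^p}>C_p'M$, this empties the list.
So for these $j$, the point of $\bigcap_iJ_i$ is at distance at least $3^{-(l+1)M}/2\ge3^{-2M}2^{-j}/2$ from every $(p,j)$-bad point.
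\end{proof}

Good points are useful because the sectors hung from them rarely overlap.

\begin{lemma}\label{lem:returns}
For all $g\in\Omega$ and $I\subseteq[k]$ there is $C$ such that, for all $x\in X$ and $r\ge0$,
\[
  |\{b\in\NN^I:\dist(x,Vgt^b)\le r\}|\le C(r+1)^{|I|}.
\]
\end{lemma}

\begin{proof}
Fix $i\in I$, let $\xi=\chi_i(g)$, and let $l$ be the $i$th coordinate of the level of $x$.
Suppose that $\dist(x,ygt^b)\le r$, where $y\in V$ has level $a$.
By~\eqref{eq:cocycle}, we have $\chi_i(ygt^b)\in2^{-a_i}(\ZZ+\xi)$.
By~\eqref{eq:plane}, this number is within $2^{C(r+1)-l}$ of $\chi_i(x)$, and
\[
  |a_i+b_i-l|\le C(r+1).
\]
If two values $p<p'$ of $a_i$ occur in this way, then subtracting the two numbers and multiplying by $2^{p'}$ gives
\[
  \|(2^{p'-p}-1)\xi\|\le2^{p'+1+C(r+1)-l}.
\]
Since $\xi$ is good, $p'\ge l-C(r+1)$.
Also $a_i\le l+C(r+1)$, because $b_i\ge0$.
So, with at most one exception, all values of $a_i$ lie within $C(r+1)$ of $l$.
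The values of $b_i$ therefore lie in two intervals of length $C(r+1)$.
This holds for each $i\in I$, and the lemma follows.
\end{proof}

For $Y\subseteq V$ and $q\in[1/2,1)$, define the \defin{weight}
\[
  w_q(Y)=\sup_{x\in X}\sum_{y\in Y}q^{\dist(x,y)}.
\]
This is the weight of~\cite{HM26}, with a movable root and a variable discount.
A family of subsets of $V$ has \defin{degree} at most $d$ if $w_q(Y)\le C(1-q)^{-d}$ for all its members $Y$ and all $q$.
Taking $q=1-1/(s+1)$ shows that such a family has growth $O(s^d)$.

A \defin{$d$-sweep} is a map $T$ from $V$ to subsets of $V$ of the form
\[
  T(y)=\{z\in V:\dist(z,ygt^b)\le C\text{ for some }(g,I)\in\mathcal S\text{ and }b\in\NN^I\},
\]
where $C$ is a constant and $\mathcal S$ is a finite set of pairs with $g\in\Omega$ and $|I|\le d$.
We write $T(Y)=\bigcup_{y\in Y}T(y)$.
Any finite union of $d$-sweeps is contained in a $d$-sweep.
So is the map that replaces $T(y)$ by a bounded neighbourhood of $T(y)\cup\{y\}$.
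By~\eqref{eq:finite} and $\Lambda\Omega=\Omega$, so is the map that replaces $T(y)$ by the union of the sets $T(y')$ with $\dist(y,y')\le R$.
We use these three facts without further mention.

\begin{lemma}\label{lem:weight}
If a family $\mathcal Y$ has degree at most $e$ and $T$ is a $d$-sweep, then the family $\{T(Y):Y\in\mathcal Y\}$ has degree at most $e+d$.
\end{lemma}

\begin{proof}
We may assume that $T$ is given by a single pair $(g,I)$.
Let $Y\in\mathcal Y$, let $x\in X$, and put $p=\sqrt q$.
For $y\in Y$ and $b\in\NN^I$, the distance $\dist(x,ygt^b)$ is at least $\dist(x,Vgt^b)$.
By~\eqref{eq:up}, it is also at least $\dist(xt^{-b},y)-|g|$.
A ball of fixed radius contains boundedly many points of $V$, so
\begin{align*}
  \sum_{z\in T(Y)}q^{\dist(x,z)}
  &\le C\sum_{b\in\NN^I}\sum_{y\in Y}q^{\dist(x,ygt^b)}\\
  &\le C\sum_{b\in\NN^I}p^{\dist(x,Vgt^b)}\sum_{y\in Y}p^{\dist(xt^{-b},y)}\\
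  &\le C\,w_p(Y)\,(1-p)\sum_{r=0}^\infty(r+1)^dp^r&&\text{by Lemma~\ref{lem:returns}}\\
  &\le C(1-p)^{-e-d}.
\end{align*}
Finally, $1-p\ge(1-q)/2$.
\end{proof}

We next show that there are enough good sectors to fill cycles at infinity.
The Tits boundary of $X$ is a spherical building of dimension $k-1$.
Let $\mathcal A$ be the apartment bounding the flat $A$, let $c^-$ be the chamber bounding $\{t^a:a\ge0\}$, and let $c^+$ be the opposite chamber of $\mathcal A$.
The group $N$ fixes $c^+$ and acts simply transitively on the chambers opposite to $c^+$.
The faces of $c^-$ are indexed by the sets $I\subseteq[k]$, and the face of type $I$ has stabilizer $N_IA$ in $NA$.
Let \defin{$\Delta$} be the union of the closed chambers $gc^-$ with $g\in\Omega$.

\begin{lemma}\label{lem:building}
The reduced integral homology of $\Delta$ vanishes in degrees at most $k-2$.
\end{lemma}

\begin{proof}
We use the standard description of the big Bruhat cell~\cite[Sections~14 and~21]{Bor91}.
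The chambers opposite to a given chamber form a dense, Zariski open subset of the real flag variety, and an orbit map identifies this subset, as a variety, with the unipotent radical of the stabilizer of the given chamber.

Let $O$ be the set of all $u\in N$ such that $uc^-$ is opposite to $c^-$, and every chamber of the apartment spanned by these two is opposite to $c^+$.
For $u\in O$, write $uc^-=\bar uc^+$ with $\bar u$ in the unipotent radical of the stabilizer of $c^-$.
The apartment is then $\bar u\mathcal A$.
For each chamber $c$ of $\mathcal A$, define $F_c(u)\in N$ by $\bar uc=F_c(u)c^-$.
The set $O$ is Zariski open and the maps $F_c$ are rational.

To see that $O$ is nonempty, note that some chamber is opposite to all chambers of $\mathcal A$.
Moving it to $c^+$ by an isometry gives an apartment whose chambers are all opposite to $c^+$.
Translating by $N$, we may assume that this apartment contains $c^-$.
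Its chamber opposite to $c^-$ is then $uc^-$ for some $u\in O$.

The group $A$ fixes $\mathcal A$ pointwise, so $F_c$ commutes with conjugation by $A$.
Conjugation by $t^a$ multiplies $\chi_i$ by $2^{-a_i}$.
Hence each function $\chi_i\circ F_c$ is either nonconstant or zero.

As $\Delta$ is nonempty, we may assume that $k\ge2$.
Consider a reduced cycle of dimension at most $k-2$, supported on the chambers $u_1c^-,\dots,u_sc^-$, where $u_l\in N\cap\Omega$.
For $u$ in the dense open set $\bigcap_lu_lO$, the apartment $\mathcal A_l$ spanned by $u_lc^-$ and $uc^-$ consists of the chambers $u_lF_c(u_l^{-1}u)c^-$.
Each function
\[
  u\longmapsto\chi_i\bigl(u_lF_c(u_l^{-1}u)\bigr)=\chi_i(u_l)+\chi_i\bigl(F_c(u_l^{-1}u)\bigr)
\]
is either nonconstant or equal to the good constant $\chi_i(u_l)$.
By Lemma~\ref{lem:good}, we can choose $u$ so that every $\mathcal A_l$ lies in $\Delta$.

Fix an interior point $\zeta$ of $uc^-$.
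Every point in a proper face of $u_lc^-$ is at Tits distance less than $\pi$ from $\zeta$.
So it is joined to $\zeta$ by a unique geodesic, which lies in $\mathcal A_l$ and depends continuously on the point.
These geodesics contract the support of the cycle within $\Delta$.
\end{proof}

Let \defin{$P_R$} be the simplicial complex whose simplices are the subsets of $V$ of diameter at most $R$.
We write $C_j$ for oriented integral chains and $C_j^{\mathrm{lf}}$ for locally finite ones.
The \defin{norm} of a chain is the sum of the absolute values of its coefficients.
The \defin{norm} of a homomorphism $\phi$ of chain groups is the supremum of the norms of the chains $\phi\sigma$ over all cells $\sigma$.
We call $\phi$ \defin{local} if $\phi\sigma$ lies within a uniformly bounded distance of $\sigma$.

We also use ordered chains on a set, which are combinations of arbitrary tuples, and their shuffle product $\times$.
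A linear order on $V$, fixed from now on, turns oriented chains into ordered ones.
Conversely, a map from a set to $V$ sends ordered chains to oriented ones, where a tuple with two equal images is sent to zero.
Both operations are chain maps.

A \defin{contraction} of $P_R$ consists of homomorphisms $h\colon C_j(P_R)\to C_{j+1}(P_{R'})$ for $m\le j\le n$, where $R'\ge R$, such that
\begin{enumerate}
  \item $\partial h+h\partial=\id$ on $C_j(P_R)$ for $m<j\le n$, and
  \item for each $j$ there is an $(n-j)$-sweep $T$ such that $\sigma\subseteq T(v)$ whenever $\sigma$ is a $j$-simplex and $v$ is a vertex of a simplex occurring in $h\sigma$.
\end{enumerate}
Fix $g_*\in\Omega$ and a map $\pi\colon X\to V$ that moves points a bounded distance and satisfies $\pi(yg_*)=y$ for all $y\in V$.

\begin{lemma}\label{lem:contraction}
For every $R$, the complex $P_R$ has a contraction of finite norm.
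\end{lemma}

\begin{proof}
We first prove a dual statement.
For every $\rho$, there are $\rho'$ and homomorphisms $H\colon C_j(P_\rho)\to C^{\mathrm{lf}}_{j+1}(P_{\rho'})$ for $0\le j<k$ such that
\begin{enumerate}[(a)]
  \item $\partial H+H\partial=\id$, where $H\partial=0$ in degree $0$,
  \item there is a $(j+1)$-sweep $T$ such that all vertices of $H\sigma$ lie in $T(y)$, for every $j$-simplex $\sigma$ and every $y\in\sigma$, and
  \item the absolute values of the coefficients of any one simplex in the chains $H\sigma$, summed over all $\sigma$, total at most $C$.
\end{enumerate}

Let $E$ be the chain complex with a generator $o$ in degree $0$, a generator $e$ in degree $1$, and $\partial e=-o$.
Let $e_I\in E^{\otimes k}$ have $e$ in the positions of $I$ and $o$ elsewhere.
Let $M_I$ be the complex generated by the tuples of good points that lie in a common left coset of $N_IA$.
Then $M=\bigoplus_IM_I\otimes e_I$ is a subcomplex of $M_\emptyset\otimes E^{\otimes k}$, and $\Lambda$ acts on it.
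The homology of $M_I$ is concentrated in degree $0$, where it is free on the cosets of $N_IA$ that meet $\Omega$, that is, on the faces of $\Delta$ of type $I$.
Filtering $M$ by $|I|$ therefore gives $H_j(M)\cong\widetilde H_{j-1}(\Delta)$.
By Lemma~\ref{lem:building}, this group vanishes for $j<k$.

The ordered chains on $\Lambda$ form a complex of free $\ZZ\Lambda$-modules, and
\[
  \iota(y_0,\dots,y_j)=(y_0g_*,\dots,y_jg_*)\otimes e_\emptyset
\]
is an equivariant chain map from it to $M$.
By induction on the degree, there is an equivariant $H'$ with $\partial H'+H'\partial=\iota$ in degrees less than $k$.

We now realize $M$ in $X$.
In a generator $\tau\otimes e_I$, replace $o$ by the tuple $(0)$ and $e$ by $\sum_{p\ge0}(p,p+1)$, take the shuffle product of the $k+1$ factors, and apply $(g,b)\mapsto\pi(gt^b)$.
This defines a chain map from $M$ to locally finite chains on $V$.
Let $g$ be the first entry of $\tau$.
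For $b\in\NN^I$, the element $t^b$ commutes with $N_IA$, so right multiplication by $t^b$ preserves the distances between the entries of $\tau$.
Thus the realization of $\tau\otimes e_I$ consists, for each $b\in\NN^I$, of boundedly many simplices within bounded distance of $gt^b$.
The bounds depend only on the length and diameter of $\tau$.

Let $H\sigma$ be the realization of $H'\sigma$.
Then (a) holds by the choice of $\pi$.
If $y$ is the first vertex of $\sigma$, then $H'\sigma=yH'(y^{-1}\sigma)$, and by~\eqref{eq:finite} there are finitely many possibilities for $y^{-1}\sigma$.
This gives $\rho'$ and (b), with a finite set of pairs $(g,I)$.
For (c), fix one such pair and a point $x$.
It suffices to bound the number of pairs $(y,b)\in V\times\NN^I$ with $\dist(x,ygt^b)\le C$.
Lemma~\ref{lem:returns} leaves boundedly many choices of $b$.
For each of them, \eqref{eq:up} places $y$ within distance $C+|g|$ of $xt^{-b}$.
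This proves (c).

It remains to apply Poincar\'e duality.
The space $X$ covers a closed manifold~\cite{Bor63}.
Lift a smooth triangulation of that manifold to a triangulation $K$ of $X$, and let $K^*$ be the dual cell decomposition.
By contractibility and cocompactness, a reduced cycle of bounded norm and diameter in $K$ or $K^*$ bounds a nearby chain of bounded norm.
The same holds for chains on $V$, by coning.
Induction on the degree now gives chain maps from $K$ and $K^*$ to some $P_\rho$, and from every $P_\rho$ to $K$ and $K^*$, together with homotopies between their composites and the identity or inclusion maps.
All of these are local and have finite norm.
Since balls of fixed radius meet boundedly many cells, they extend to locally finite chains and satisfy the bound in (c).

Composing $H$ with these chain maps and adding the homotopy, we obtain homomorphisms $H^*\colon C_j(K^*)\to C^{\mathrm{lf}}_{j+1}(K^*)$ for $0\le j<k$.
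They satisfy (a) and (c), and they satisfy (b) with cells replaced by nearby points of $V$.
Orient the dual cells $\sigma^*$ so that the boundary operator of $K^*$ is the transpose of that of $K$.
For a $j$-simplex $\sigma$ of $K$ with $m\le j<n$, put
\[
  h_K\sigma=\sum_\tau(\text{coefficient of $\sigma^*$ in $H^*\tau^*$})\,\tau,
\]
where $\tau$ ranges over the $(j+1)$-simplices, and put $h_K=0$ in degree $n$.
By (c), $h_K$ has finite norm.
The transpose of (a) is $\partial h_K+h_K\partial=\id$ in degrees $m+1,\dots,n$.
Finally, transfer $h_K$ from $K$ to $P_R$ in the same way.
The result has finite norm and satisfies (i).
It satisfies (ii) by (b), since $\tau^*$ has dimension $n-j-1$.
\end{proof}

The norm of a contraction will control a Lipschitz constant, so we need it to be independent of the scale.

\begin{lemma}\label{lem:uniform}
There is a constant $B$, depending only on $X$, such that every $P_R$ has a contraction of norm at most $B$.
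\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $X$ alone, whereas the constants implicit in \emph{local} may depend on $R$.
We only consider simplices of $P_R$ of dimension at most $n$.

Choose an integer $L\ge1$ such that the levels within any simplex of $P_R$ differ by at most $L$ in each coordinate.
Partition $\ZZ^k$ into the \emph{blocks} $c+\{0,\dots,L-1\}^k$ with $c\in L\ZZ^k$, and let $\one=(1,\dots,1)$.
For each block, define a metric on $N$ by
\[
  d_c(u,u')=\dist(ut^{c+L\one},u't^{c+L\one}),
\]
and choose a linearly ordered maximal $1$-separated set $Z_c$ in $(N,d_c)$.
A $d_c$-ball of radius $3$ contains a bounded number of points of $Z_c$.
If $a$ has position $p\in\{0,\dots,L^k-1\}$ in the lexicographic order of its block, put $r(a)=1+pL^{-k}$.
Let $\nu(u,a)$ be the first $z\in Z_c$ with $d_c(u,z)\le r(a)$, where $c$ is the corner of the block of $a$.
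By~\eqref{eq:up}, $\dist(\nu(u,a)t^a,ut^a)\le2$.
Define two maps $N\times\ZZ^k\to V$ by
\[
  s_0(u,a)=\pi(\nu(u,a)t^a)\quad\text{and}\quad s_1(u,a)=\pi(\nu(u,a)t^c).
\]

For a large integer $D$, send each vertex $ut^a\in V$ to $(u,a-D\one)\in N\times\ZZ^k$.
Given a $j$-simplex $\sigma$ of $P_R$, let $u_0,\dots,u_j$ be the first coordinates of its image, and let $Q_\sigma$ be the smallest box in $\ZZ^k$ containing the second coordinates.
This box meets at most $2^k$ blocks.
As $D\to\infty$, conjugation by $t^{D\one}$ shrinks every compact subset of $N$ to the identity.
So we can fix $D=D(R)$ such that
\begin{equation}\label{eq:thin}
  d_c(u_l,u_{l'})<L^{-k}\qquad\text{for all $\sigma$, all $l,l'$, and all blocks meeting $Q_\sigma$.}
\end{equation}
In particular, on each of these blocks, only the boundedly many $z\in Z_c$ with $d_c(u_0,z)\le3$ play a role in the definition of $\nu(u_l,a)$.
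Call them \emph{relevant}.

We subdivide $\sigma$ in the directions of $\ZZ^k$ as follows.
On the ordered chains on $\ZZ$, consider the chain map that fixes vertices, replaces $(p,p')$ by the signed sum of the unit edges between $p$ and $p'$, and vanishes in higher degrees.
Apply the Alexander--Whitney map to the image of $\sigma$ in $N\times\ZZ\times\dots\times\ZZ$, apply this chain map in each factor $\ZZ$, and take the shuffle product.
This defines a chain map $\kappa$.
The chain $\kappa\sigma$ is a signed sum of a bounded number of terms
\begin{equation}\label{eq:terms}
  \sum_{\square\subseteq Q}\tau\times\square ,
\end{equation}
where $\tau$ is a subtuple of $(u_0,\dots,u_j)$, the box $Q\subseteq Q_\sigma$ has dimension $j-\dim\tau\le k$, and $\square$ runs over the unit cubes of $Q$ of that dimension.
Let $\phi_0$ and $\phi_1$ be the chain maps obtained by applying $s_0$ and $s_1$ after $\kappa$.
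Let $\Theta\sigma$ be the image of $(0,1)\times\kappa\sigma$ under $(i,u,a)\mapsto s_i(u,a)$.
These three maps are local, and
\[
  \partial\Theta+\Theta\partial=\phi_1-\phi_0.
\]
By~\eqref{eq:up} and~\eqref{eq:thin}, $\phi_0$ takes values in the chains of $P_{R_0}$ for a bounded $R_0$.

We claim that $\phi_0$ and $\Theta$ have bounded norm in degrees $j>k$.
Call $a\in Q_\sigma$ \emph{critical} if $\nu(u_l,a)$ depends on $l$.
In that case $r(a)$ lies between $\min_ld_c(u_l,z)$ and $\max_ld_c(u_l,z)$ for some relevant $z$.
By~\eqref{eq:thin}, each $z$ accounts for at most one $a$ in its block.
So the number of critical points is bounded.
Since $j>k$, we have $\dim\tau\ge1$ in~\eqref{eq:terms}.
Hence every tuple of $\tau\times\square$ or $(0,1)\times\tau\times\square$ has two consecutive entries that can differ only in the coordinate in $N$.
Their images coincide unless $\square$ has a critical corner.
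Thus only a bounded number of cubes contribute, which proves the claim.

Next, we claim that $\phi_1$ has bounded norm in all degrees.
The value $s_1(u_l,a)$ is determined by the block of $a$ and by the comparisons $d_c(u_l,z)\le r(a)$ for relevant $z$.
Each comparison holds on a lexicographic final segment of the block.
Membership in such a segment is decided by comparing each coordinate of $a$ with one fixed integer.
So for each $i\in[k]$ there is a set of integers of bounded size such that, for $a_i$ outside this set, increasing $a_i$ by one within $Q_\sigma$ changes none of the values $s_1(u_l,a)$.
For each direction $i$ of $\square$, every tuple of $\tau\times\square$ has two consecutive entries that differ by exactly such an increase.
Again only a bounded number of cubes in~\eqref{eq:terms} contribute.

Define $\Xi\sigma$, by induction on the degree, as the cone from the first vertex of $\sigma$ over the reduced cycle $\sigma-\phi_1\sigma-\Xi\partial\sigma$.
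Then $\Xi$ is local, has bounded norm, and satisfies $\partial\Xi+\Xi\partial=\id-\phi_1$.
Let $h_0$ be a contraction of $P_{R_0}$ given by Lemma~\ref{lem:contraction}.
Then
\[
  h=h_0\phi_0+\Theta+\Xi
\]
is a contraction of $P_R$.
It is only used in degrees $j\ge m>k$, so its norm is bounded.
\end{proof}

Let \defin{$W$} be the $m$-skeleton of the full simplex on $V$.
Its points are the probability vectors on $V$ with at most $m+1$ nonzero coordinates.
We give all simplicial complexes the $\ell^1$-metric.
For a finite nonempty set $F\subseteq V$, the induced subcomplex $W[F]$ is simply connected, because $m\ge2$.

Let $f\colon P_R^{(j)}\to W$ be a map on the $j$-skeleton of $P_R$.
A vertex $v$ is a \defin{label} of a simplex $\sigma$ if $f(x)_v>0$ for some $x\in\sigma$.
Let \defin{$U_v(f)$} be the set of vertices of the simplices with label $v$.
Let $\mathcal L$ be a finite list of piecewise linear maps from standard simplices to $m$-skeleta of standard simplices.
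We say that $f$ is \defin{modelled on} $\mathcal L$ if its restriction to each simplex, parametrized by the order of its vertices, is a member of $\mathcal L$ up to an injective renaming of the vertices of the target.

\begin{lemma}\label{lem:rounds}
For each $j$ with $m\le j\le n$ there is a finite list $\mathcal L_j$ with the following property.
For every $R$, there is a map $f\colon P_R^{(j)}\to W$ modelled on $\mathcal L_j$ such that the family $\{U_v(f):v\in V\}$ has degree at most $\sum_{i=m}^{j-1}(n-i)$.
\end{lemma}

\begin{proof}
For $j=m$, take the inclusion.
Suppose that the lemma holds for some $j<n$, and let $R$ be given.
Take a contraction $h$ of $P_R$ of norm at most $B$, with values in $P_{R'}$, and take the map $f\colon P_{R'}^{(j)}\to W$ provided for $j$ and $R'$.

For an oriented $(j+1)$-simplex $\tau$ of $P_{R'}$, the restriction of $f$ to its boundary defines a class $\theta(\tau)\in\pi_j(W[F])$, for any finite $F$ containing the labels of its facets.
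These classes are compatible with enlarging $F$, and no base points are needed.
We extend $\theta$ linearly.
By the homotopy addition theorem, $\theta(\partial\eta)=0$ for every $(j+2)$-simplex $\eta$, provided that $F$ contains the labels of all $j$-faces of $\eta$.

We construct $f'\colon P_R^{(j+1)}\to W$.
On the $(j-1)$-skeleton, let $f'=f$.
For a $j$-simplex $\sigma$, let $F_\sigma$ consist of the labels under $f$ of $\sigma$ and of the $j$-faces of all simplices in $h\sigma$.
Choose a piecewise linear map $f'|_\sigma\colon\sigma\to W[F_\sigma]$ that agrees with $f$ on $\partial\sigma$, such that the sphere formed by $f'|_\sigma$ and the reverse of $f|_\sigma$ represents $-\theta(h\sigma)$.

For a $(j+1)$-simplex $\tau$, let $F_\tau$ consist of the sets $F_\sigma$ for its facets $\sigma$, together with the labels under $f$ of the $j$-faces of all simplices in $h\tau$.
In $\pi_j(W[F_\tau])$, the restriction of $f'$ to the boundary of $\tau$ represents
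\[
  \theta(\tau)-\theta(h\partial\tau)=\theta(\partial h\tau)=0.
\]
So it extends to a piecewise linear map $f'|_\tau\colon\tau\to W[F_\tau]$.

The sizes of $F_\sigma$ and $F_\tau$ are bounded in terms of $B$, $j$, and $\mathcal L_j$.
To choose $f'|_\sigma$, we only need to know $f|_\sigma$ and at most $B$ signed maps of spheres to $W[F_\sigma]$, each assembled from members of $\mathcal L_j$.
Up to renaming the elements of $F_\sigma$, there are finitely many such data, and we make one choice for each.
After that, up to renaming the elements of $F_\tau$, there are finitely many possible maps $\partial\tau\to W[F_\tau]$, and we fix one extension for each null-homotopic one.
Hence $f'$ is modelled on a finite list $\mathcal L_{j+1}$ that does not depend on $R$.

Finally, suppose that $v$ is a label of a simplex $\tau$ under $f'$.
Then either $\tau$ meets $U_v(f)$, or $\tau$ has a face $\sigma$ of dimension $j$ or $j+1$ such that $h\sigma$ has a vertex in $U_v(f)$.
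By property (ii) of $h$, there is an $(n-j)$-sweep $T$ with
\[
  U_v(f')\subseteq T(U_v(f))\qquad\text{for all }v\in V.
\]
By Lemma~\ref{lem:weight}, the degree increases by at most $n-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $\lambda\ge1$ be a Lipschitz constant for all members of $\mathcal L_n$.
A map modelled on $\mathcal L_n$ is $2\lambda$-Lipschitz.
Indeed, points with disjoint supports are at the maximum possible distance $2$.
For any other two points $x$ and $y$, their coordinatewise minimum, rescaled to have sum $1$, shares a simplex with each of them and is within $\|x-y\|_1$ of both.

Given $r$, choose $\epsilon>0$ with $2\lambda\epsilon r<1/(m+1)$.
Since $X$ has asymptotic dimension $n$~\cite[Corollary~3.6]{CG04}, it has an $\epsilon$-Lipschitz partition of unity with uniformly bounded supports and at most $n+1$ nonzero terms at each point.
Assign to each term a point of $V$ near its support.
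For some $R$, this gives an $\epsilon$-Lipschitz map $p\colon X\to P_R^{(n)}$ such that $p(x)$ is supported within distance $R$ of $x$.
Let $f$ be the map from Lemma~\ref{lem:rounds} for this $R$ and $j=n$, and put
\[
  X_v=\{x\in X:f(p(x))_v\ge1/(m+1)\}\qquad\text{for }v\in V.
\]
These sets cover $X$.
If the ball of radius $r$ about $x$ meets $X_v$, then $f(p(x))_v>0$, and this holds for at most $m+1$ vertices $v$.
Moreover, $X_v$ lies within distance $R$ of $U_v(f)$.
The sets $U_v(f)$ form a family of degree at most $k+(k-1)+\dots+1$, so the cover has growth $O(s^{k(k+1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\asdim_{\se}\le\asdim_{\poly}$, and the lower bound on $\asdim_{\se}$ is~\cite[Theorem~4]{HMT}.
For the upper bound, write $X=X'\times\RR^e$ with $X'$ trivial or of noncompact type.
We have $\asdim_{\poly}(X')\le\corank(X')=\corank(X)$, by~\cite[Theorem~4]{HMT} if $X'$ is a product of hyperbolic planes and by Theorem~\ref{thm:exponent} otherwise.
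Also $\asdim_{\poly}(\RR^e)=0$ and $\asdim_{\poly}(T_3)\le1$.
The result follows because $\asdim_{\poly}$ is subadditive under products~\cite[Proposition~1.5]{HMT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The invariant $\asdim_{\se}$ is monotone under regular maps and subadditive under products~\cite[Propositions~1.4 and~1.5]{HMT}, and it vanishes on $Z$.
Apply Theorem~\ref{thm:main} to $X$ and to $Y$.
\end{proof}

\section*{Statement of AI use}
The arguments and the text of this note were produced by Claude, an AI system developed by Anthropic.
They have not been checked by a human referee.

\end{document}
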